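# Galois extensions of braided tensor categories by arbitrary affine group schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müger proved that the Galois extension $\mathcal C\rtimes\operatorname{Rep}G$ of a semisimple ribbon category by a finite group is a braided crossed $G$-category, and he computed its spectrum. We treat every braided tensor category and every affine group scheme, over an algebraically closed field of any characteristic. We prove that the extension is always a rigid tensor category with objects of finite length. It has a crossed braiding whose degrees are points of $G$ over finite-dimensional algebras. We classify all spectra that can occur.

## 1. Introduction

Let $k$ be an algebraically closed field. As in [EGNO], a *tensor category* is a $k$-linear abelian rigid monoidal category with objects of finite length, finite-dimensional Hom spaces, and $\operatorname{End}(\mathbf 1)=k$.

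Fix a braided tensor category $(\mathcal C,c)$ and a full tensor subcategory $\mathcal S$ closed under subquotients. Assume that $\mathcal S=\operatorname{Rep}G$ as a braided category, for an affine group scheme $G$. Let $Z_2(\mathcal C)$ be the subcategory of *transparent* objects, those with trivial double braiding with everything. Then
$$\mathcal S\cap Z_2(\mathcal C)=\operatorname{Rep}(G/N_{\mathcal C})$$
for a unique closed normal subgroup scheme $N_{\mathcal C}$.

Let $A$ be $\mathcal O(G)$ with the left translation action. It is a commutative algebra in $\operatorname{Ind}\mathcal C$. Its left modules form a monoidal Grothendieck category $(\mathrm{Mod}_A,\otimes_A)$, and the free module functor $FX=A\otimes X$ is exact and monoidal. A module is *finitely generated* if it is a quotient of some $FX$ with $X\in\mathcal C$. Put
$$\mathcal C\rtimes\mathcal S=\{\text{finitely generated }A\text{-modules}\}.$$
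When all $FX$ are semisimple, this is the idempotent completion of the category of the $FX$, which is Müger's definition.

### Previous results

* Müger [M2] assumes that $\mathcal C$ is semisimple and ribbon, $G$ is finite, and $\operatorname{char}k=0$. He proves that $\mathcal C\rtimes\mathcal S$ is a braided crossed $G$-category whose *spectrum*, the set of degrees that occur, is $N_{\mathcal C}$. See also [Ki, DGNO]. For unitary $\mathcal C$ and compact $G$, the tensor category $\mathcal C\rtimes\mathcal S$ was constructed in [M1].
* McRae [Mc] obtains the crossed braiding without semisimplicity or rigidity, still for finite groups.
* If $\mathcal C$ is *finite*, the modules over any simple commutative algebra form a tensor category. This follows from the theorem of Coulembier, Stroiński and Zorman [CSZ]. Shimizu and Yadav [SY1] determine the dimension and Müger centre of the local modules in this setting.
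* For infinite $G$, even rigidity and local finiteness of $\mathcal C\rtimes\mathcal S$ have been treated as hypotheses [Ph, §6], [Ne, Definition 5.2]. They are known for certain categories of comodules over Hopf algebras [AGP, Ne]. Shimizu and Yadav [SY2, Theorem C] prove them for diagonalizable $G$ in characteristic $0$. Coulembier and Sherman [CS, Theorem A] prove them for "well-fibered" symmetric categories, which have moderate growth.

These two properties are not formal. A simple commutative ind-algebra in a symmetric tensor category can have non-flat modules [CS]. Closure under subquotients is also essential: for the fully faithful restriction from $\operatorname{Rep}SL_2$ to a Borel subgroup, the construction gives $\operatorname{Coh}\mathbb P^1$.

### New results

**Theorem A.** *For all $\mathcal C$ and $G$, the product $\otimes_A$ is exact in each variable and $\mathcal C\rtimes\mathcal S$ is a tensor category. For $X\in\mathcal C$,*
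$$\operatorname{length}(FX)\le\sum_{V\in\operatorname{Irr}\mathcal S}[X^*\otimes X:V]\,\dim_kV. \tag{1}$$
*If $G$ is reduced (for example, if $\operatorname{char}k=0$), then $F$ takes semisimple objects to semisimple objects.*

For a commutative $k$-algebra $B$, let $\mathrm{Mod}_{A\otimes B}$ be the category of $A$-modules with a $B$-action. An element $u\in G(B)$ acts on it by a monoidal functor $\gamma_u$, which twists the $A$-action by right translation.

**Theorem B.** *Every $A$-module $M$ carries a canonical algebra map $\kappa_M:\mathcal O(G)\to\operatorname{End}_A(M)$, natural in $M$. Say that $M\in\mathrm{Mod}_{A\otimes B}$ has degree $u\in G(B)$ if each $\kappa_M(f)$ is multiplication by $u(f)\in B$.*

1. *Degrees multiply under tensor products and are conjugated by $G(B)$. If $M$ has degree $u$, then $c$ induces natural isomorphisms*
$$M\otimes_{A\otimes B}N\xrightarrow{\ \sim\ }\gamma_u(N)\otimes_{A\otimes B}M.$$
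*They are compatible with $\gamma$ and satisfy the crossed hexagon identities.*
2. *Every $M\in\mathcal C\rtimes\mathcal S$ has a degree over the finite-dimensional algebra $B=\kappa_M(\mathcal O(G))$. The generalized eigenspaces of $\kappa$ give a grading $\mathcal C\rtimes\mathcal S=\bigoplus_{g\in G(k)}(\mathcal C\rtimes\mathcal S)_g$.*
3. *Suppose that $\mathcal C$ is semisimple and $G$ is reduced, or that $\mathcal C$ has enough projectives and $\operatorname{char}k=0$. Then every object of $(\mathcal C\rtimes\mathcal S)_g$ has degree $g$ over $B=k$. Thus $\mathcal C\rtimes\mathcal S$ is a braided crossed $G(k)$-category in the sense of [M2].*

Nilpotents in $B$ cannot be avoided in general (Example 6.1), so the spectrum must record infinitesimal information. Let $\mathcal O(G)^\circ$ be the finite dual Hopf algebra, and define
$$I_X=\ker\kappa_{FX},\qquad H_{\mathcal C}=\sum_{X\in\mathcal C}(\mathcal O(G)/I_X)^*\subset\mathcal O(G)^\circ .$$
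Call a Hopf subalgebra of $\mathcal O(G)^\circ$ *admissible* if it is a sum of spaces $(\mathcal O(G)/I)^*$, where each $I$ is a conjugation-stable ideal of finite codimension. Geometrically, it is a subgroup of $G$ which is a union of finite conjugation-stable subschemes.

**Theorem C.**

1. *$H_{\mathcal C}$ is an admissible Hopf subalgebra. Its group-like elements are the $g$ with $(\mathcal C\rtimes\mathcal S)_g\neq0$.*
2. *For every $G$, every admissible Hopf subalgebra equals $H_{\mathcal C}$ for some $\mathcal C$.*
3. *The spectrum is schematically dense in $N_{\mathcal C}$: the annihilator of $H_{\mathcal C}$ in $\mathcal O(G)$ is the ideal of $N_{\mathcal C}$. If $N_{\mathcal C}$ is finite, then $H_{\mathcal C}=\mathcal O(N_{\mathcal C})^*$.*
4. *If $\mathcal C$ has enough projectives, the identity component of $H_{\mathcal C}$ is finite-dimensional.*

Theorems A, B(3) and C(3) contain both main theorems of [M2]. They also have consequences that do not mention the extension.

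**Corollary D.** *Let $\operatorname{char}k=0$ and let $G$ be of finite type.*

1. *If $V\in\mathcal S$ and $X\in\mathcal C$ are semisimple, so is $V\otimes X$.*
2. *If $\mathcal C$ has enough projectives, then $N_{\mathcal C}$ centralizes the identity component $G^0$. If moreover $G$ is connected with trivial centre, then $\mathcal S\subset Z_2(\mathcal C)$.*

The main work is Theorem A, which to my knowledge is new even for symmetric $\mathcal C$. It needs no fibre functor on $\mathcal C$, no projective objects and no growth condition. We do assume that $\mathcal C$ is rigid, so the non-rigid case of [Mc] is not subsumed.

Defining degrees by the double braiding follows [M2, Ki, Mc]. Proposition 4.2 combines a tensor power argument with generic transversality, in the spirit of homological Kleiman–Bertini theorems [Si]. Proposition 4.3 ends with Higman's projectivity criterion. Proposition 5.2 is modelled on the theory of finite normalizing ring extensions [FJ].

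## 2. Preliminaries

Throughout, "smooth" includes finite type.

**Scalars.** There is a faithful, exact, colimit-preserving linear functor $U$ from $\operatorname{Ind}\mathcal C$ to vector spaces, with finite-dimensional values on $\mathcal C$ [EGNO, Theorem 1.9.15]. It need not be monoidal. If a commutative $k$-algebra $B$ acts on $T\in\operatorname{Ind}\mathcal C$ and $E$ is an ordinary $B$-module, define $\operatorname{Tor}^B_i(T,E)\in\operatorname{Ind}\mathcal C$ using a flat resolution of $E$. The functor $U$ commutes with this construction, so vanishing can be checked on ordinary modules.

**Translations.** Let $\delta:A\to A\otimes_k\mathcal O(G)$ be the morphism $(\delta\varphi)(x,g)=\varphi(xg)$, where $\mathcal O(G)$ is a multiplicity space. For an algebra map $u:\mathcal O(G)\to\operatorname{End}(T)$, let $\rho_u\in\operatorname{End}(A\otimes T)$ be $\delta$ followed by the action $u$. We regard $u$ as a point of $G$. If $u,v$ have commuting images, then $\rho_u\rho_v=\rho_{uv}$. The functor $\gamma_u$ replaces an action $a:A\otimes M\to M$ by $a\rho_u^{-1}$.

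**Products of modules.** For modules $M,N$, the object $M\otimes N$ has two commuting actions
$$\alpha_M=a_M\otimes1,\qquad \alpha_N=(1\otimes a_N)(c_{A,M}\otimes1).$$
Their coequalizer is $M\otimes_AN$ [Pa]. Write $\beta_N,\beta_M$ for the corresponding actions on $N\otimes M$, and put $\Phi_M=c_{M,A}c_{A,M}$. Naturality and the hexagon identities give
$$c_{M,N}\alpha_M=\beta_M(1\otimes c_{M,N}),\qquad c_{M,N}\alpha_N=\beta_N(1\otimes c_{M,N})(\Phi_M\otimes1). \tag{2}$$
So $c_{M,N}$ respects both actions when $\Phi_M=1$.

The Deligne power $\mathcal C^{\boxtimes r}$ is a braided tensor category. It contains $\operatorname{Rep}G^r$, closed under subquotients, with regular algebra $A^{\boxtimes r}$. The product functor $\mu:\mathcal C^{\boxtimes r}\to\mathcal C$ is exact and faithful, and the braiding makes it monoidal. Hence it takes $A^{\boxtimes r}$-modules to $A^{\otimes r}$-modules. For $M\boxtimes N$ it gives the two actions above.

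The ordinary algebra
$$R_r=\operatorname{Hom}(\mathbf 1,A^{\otimes r})=\mathcal O(G\backslash G^r)$$
acts on every $A^{\otimes r}$-module by module endomorphisms. Identify $R:=R_2$ with $\mathcal O(G)$ by the coordinate $t=x^{-1}y$. Let $\mathfrak m$ be its augmentation ideal, and let $k=R/\mathfrak m$. Then $A\otimes A\cong R\otimes_kA$, and $\mathfrak m$ generates the ideal of the diagonal.

**Lemma 2.1.**

(a) *$\operatorname{Hom}_A(FX,FY)$ is finite-dimensional for $X,Y\in\mathcal C$.*

(b) *$A$ is a simple module, and $\operatorname{End}_A(A)=k$.*

(c) *If $P$ is a nonzero $A^{\boxtimes r}$-module, then $A^{\boxtimes r}$ embeds in $P\otimes Z$ for some $Z\in\mathcal C^{\boxtimes r}$. Consequently $R_r$ acts faithfully on $\mu(P)$, and $K\otimes_{R_r}\mu(P)\ne0$ for every nonzero localization $K$ of $R_r$.*

*Proof.* (a) By adjunction and duality, the space is $\operatorname{Hom}(Z,A)$ for some $Z\in\mathcal C$. Every map $Z\to A$ factors through the largest quotient $V$ of $Z$ lying in $\mathcal S$, and $\operatorname{Hom}_G(V,A)=V^*$.

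(b) Subobjects of $A$ lie in $\operatorname{Ind}\mathcal S$, and $\mathcal O(G)$ has no proper nonzero translation-stable ideal. Also $\operatorname{End}_A(A)=\operatorname{Hom}(\mathbf 1,A)=k$.

(c) Choose $0\ne Y\subset P$ with $Y\in\mathcal C^{\boxtimes r}$, and put $Z=Y^*$. The coevaluation gives a nonzero module map $A^{\boxtimes r}\to P\otimes Z$, which is injective by (b). Applying $\mu$ gives $R_r$-linear inclusions $R_r\otimes_k\mathbf 1\subset A^{\otimes r}\subset\mu(P)\otimes\mu(Z)$. Both consequences follow. ∎

Define $\operatorname{Tor}_i(M,N)=\operatorname{Tor}_i^R(M\otimes N,k)$. This is an $A$-module, and $\operatorname{Tor}_0(M,N)=M\otimes_AN$. These functors commute with filtered colimits and have long exact sequences in each variable.

**Lemma 2.2.** *For $i>0$, $\operatorname{Tor}_i$ vanishes if either argument is a summand of a free module $A\otimes Z$, $Z\in\operatorname{Ind}\mathcal C$. Hence it can be computed by resolving either argument by such modules. In particular, $\otimes_A$ is exact if and only if $\operatorname{Tor}_1=0$.*

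*Proof.* The $A\otimes A$-module $A\otimes N$ is obtained from $N$ by extension of scalars along the second inclusion $A\to A\otimes A\cong R\otimes_kA$. Thus
$$A\otimes N\cong R\otimes_kN\quad\text{as objects with an }R\text{-action}. \tag{3}$$
For $(A\otimes Z)\otimes N$, apply this to the module $Z\otimes N$. For $M\otimes(A\otimes Z)$, use $c_{A,M}$, which respects both actions by (2). ∎

The group $G(k)$ acts on the submodules of $FX$ by $gN=\rho_g(N)$.

**Lemma 2.3.** *If $G$ is smooth and $X\in\mathcal C$, every $G(k)$-stable submodule $N\subset FX$ equals $FY$ for a subobject $Y\subset X$.*

*Proof.* The $k$-points separate the elements of $\mathcal O(G)$. Applying $U$, we see that $\delta\otimes1$ maps $N$ into $\mathcal O(G)\otimes_kN$. Let $\iota:A\to A\otimes A$ be $\varphi\mapsto\varphi\otimes1$. The identity $\varphi(x)=\sum\varphi_{(1)}(y)\varphi_{(2)}(y^{-1}x)$ factors $\iota$ as
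$$A\xrightarrow{\delta}\mathcal O(G)\otimes_kA\longrightarrow(A\otimes A)\otimes A\xrightarrow{1\otimes\mathrm{mult}}A\otimes A.$$
Since $N$ is a submodule, $\iota\otimes1$ therefore maps $N$ into $A\otimes N$. It also maps $N$ into $A\otimes\mathbf 1\otimes X$. Hence $N\subset A\otimes Y$, where $Y=N\cap(\mathbf 1\otimes X)$. The reverse inclusion is clear. ∎

## 3. Degrees and the crossed braiding

**Proposition 3.1.** *For each module $(M,a)$ there is a unique algebra map $\kappa_M:\mathcal O(G)\to\operatorname{End}_A(M)$ with*
$$a\Phi_M=a\rho_{\kappa_M}^{-1}. \tag{4}$$
*It is natural in $M$, so its image is central. Moreover:*

(a) *$\kappa_{M\otimes_AN}(f)=\sum\kappa_M(f_{(1)})\otimes_A\kappa_N(f_{(2)})$, and $\kappa_A=\varepsilon$. If $M$ has a dual, then $\kappa_{M^*}(f)=\kappa_M(Sf)^*$, where $S$ is the antipode.*

(b) *$\kappa_{\gamma_uM}=u\kappa_Mu^{-1}$ for $M\in\mathrm{Mod}_{A\otimes B}$ and $u\in G(B)$.*

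(c) *Let $V\in\mathcal S$ have underlying vector space $V_0$ and matrix coefficients $v_{ij}$. Under a canonical isomorphism $V\otimes M\cong V_0\otimes_kM$, the double braiding $c_{M,V}c_{V,M}$ becomes the matrix $(\kappa_M(v_{ij}))$.*

*Proof.* Since $A$ is commutative, $ac_{M,A}$ is a right action, and so $a'=a\Phi_M$ is again a left action. Put $\tau=c_{A,A}\otimes1_M$. Then $\tau^2=1$ and $\Phi_{A\otimes M}=\tau(1\otimes\Phi_M)\tau$. Therefore
$$a'(1\otimes a)=a(1\otimes a)\Phi_{A\otimes M}=a(1\otimes a')\tau.$$
So $a$ and $a'$ commute, and they make $M$ an $A\otimes A$-module.

Let $w(f)$ be the action of $f(x^{-1}y)\in R$. The identity $\varphi(y)=\sum\varphi_{(1)}(x)\varphi_{(2)}(x^{-1}y)$ says that $a'=a\rho_w$. Conversely, if $a'=a\rho_{w'}$, then $f(x^{-1}y)$ acts as $f(x^{-1}xw')=w'(f)$. Thus $\kappa_M=w\circ S$ is the unique solution of (4). Module maps commute with $a$ and $a'$, which gives naturality.

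(a) Let $\pi:M\otimes N\to M\otimes_AN$ be the projection, and put $u=\kappa_M\otimes1$ and $v=1\otimes\kappa_N$. By the hexagon identities,
$$\Phi_{M\otimes N}=(\Phi_M\otimes1)\Psi,\qquad\Psi=(c_{A,M}^{-1}\otimes1)(1\otimes\Phi_N)(c_{A,M}\otimes1).$$
By naturality $\Psi$ commutes with $\rho_u$, and by (4) $\alpha_N\Psi=\alpha_N\rho_v^{-1}$. Since $\pi\alpha_M=\pi\alpha_N$,
$$\pi\alpha_M\Phi_{M\otimes N}=\pi\alpha_M\rho_u^{-1}\Psi=\pi\alpha_N\Psi\rho_u^{-1}=\pi\alpha_M\rho_{uv}^{-1}.$$
Uniqueness gives the product formula. Since $\Phi_A=1$, we have $\kappa_A=\varepsilon$. Naturality for the evaluation map shows that the transpose of $\kappa_{M^*}$ is the convolution inverse of $\kappa_M$.

(b) The maps $\rho_u$ and $\Phi_M$ commute. Hence $a\rho_u^{-1}\Phi_M=a\rho_{u\kappa_M}^{-1}=a\rho_u^{-1}\rho^{-1}_{u\kappa_Mu^{-1}}$.

(c) Consider the $G$-map $V\to V_0\otimes_kA$, $v\mapsto(x\mapsto x^{-1}v)$. Followed by $a$, it gives a map $V\otimes M\to V_0\otimes_kM$. The inverse is obtained in the same way from $V_0\to V\otimes A$, $v\mapsto(x\mapsto xv)$. The claim follows from naturality of the double braiding, from (4), and from $(xg^{-1})^{-1}v=g\,x^{-1}v$. ∎

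**Proof of Theorem B(1) and (2).** The statements about degrees are Proposition 3.1(a),(b). Suppose $M$ has degree $u$. By naturality, $c_{M,N}$ descends to $c:M\otimes_BN\to N\otimes_BM$. By (4), the automorphism $\theta=\Phi_M^{-1}\rho_u^{-1}\otimes1$ of $A\otimes M\otimes_BN$ satisfies $\alpha_M\theta=\alpha_M$. Then (2) gives
$$c\,(\alpha_N-\alpha_M)\,\theta=(\beta_N\rho_u^{-1}-\beta_M)(1\otimes c).$$
So $c$ induces an isomorphism of cokernels $M\otimes_{A\otimes B}N\to\gamma_u(N)\otimes_{A\otimes B}M$. It is $A$-linear by the first identity in (2).

The functors $\gamma_u$ do not change underlying objects or morphisms, and these isomorphisms are induced by $c$ on quotients. Naturality, compatibility with $\gamma$ and the hexagon identities are therefore inherited from $\mathcal C$.

If $M$ is a quotient of $FX$, then $\ker\kappa_M\supset I_X$, which has finite codimension by Lemma 2.1(a). Every module is the directed union of its finitely generated submodules. So every module decomposes naturally into generalized eigenspaces, $M=\bigoplus_{g\in G(k)}M_g$. This is a grading by Proposition 3.1(a). ∎

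Call $M$ *untwisted* if $\kappa_M=\varepsilon$. By Proposition 3.1(c), this means that $M\in\operatorname{Ind}\mathcal S'$. Here $\mathcal S'\subset\mathcal C$ is the tensor subcategory of objects having trivial double braiding with $\mathcal S$. It contains $\mathcal S$ as a transparent subcategory.

## 4. Flatness

**Lemma 4.1.** *If $\operatorname{Tor}_1(M,N)=0$ for all untwisted $M,N$, then $\otimes_A$ is exact.*

*Proof.* A finitely generated module with $M=M_e$ has a finite filtration with untwisted quotients, since $\kappa_M(\ker\varepsilon)$ is nilpotent. Long exact sequences and filtered colimits give $\operatorname{Tor}_1(M,N)=0$ whenever $M=M_e$ and $N=N_e$.

Now let $M=M_g$ and $N=N_h$ be nonzero. Some $(FX)_g$ is nonzero. Its dual $W$ is a nonzero summand of $F(X^*)$ with $W=W_{g^{-1}}$. Choose $W'=W'_{h^{-1}}$ in the same way.

The functors $W\otimes_A-$ and $-\otimes_AW'$ are exact, because $W$ and $W'$ have duals on both sides. They are faithful, because the evaluation maps to the simple module $A$ are surjective. They also preserve summands of free modules. By Lemma 2.2,
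$$W\otimes_A\operatorname{Tor}_1(M,N)\otimes_AW'\cong\operatorname{Tor}_1(W\otimes_AM,\;N\otimes_AW')=0.$$
Thus $\operatorname{Tor}_1(M,N)=0$. ∎

To prove exactness, we may therefore replace $\mathcal C$ by $\mathcal S'$ and assume that $\mathcal S$ is transparent. We do so in the next two proofs. By (2), the braiding then reorders any tensor product of modules compatibly with all the $A$-actions.

**Proposition 4.2.** *If $G$ is smooth, then $\otimes_A$ is exact.*

*Proof.* Suppose $E=\operatorname{Tor}_1(M,N)\ne0$. Put $d=\dim G$, $r=d+1$ and $T=(M\otimes N)^{\otimes r}$. The algebra $R_{2r}$ acts on $T$. Write $x_1,y_1,\dots,x_r,y_r$ for the coordinates on $G^{2r}$.

Let $K$ be the function field of a component of the smooth variety $G\backslash G^r\cong G^{r-1}$. It is a localization of $R_r$. Restriction to the locus $x_i=y_i$ $(1\le i\le r)$ makes it an $R_{2r}$-algebra. We compute $\operatorname{Tor}_r^{R_{2r}}(T,K)$ in two ways.

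*First computation.* The coordinates $[x_1,\dots,x_r]$ and $t_i=x_i^{-1}y_i$ give $R_{2r}=R_r\otimes R^{\otimes r}$. Hence
$$\operatorname{Tor}_r^{R_{2r}}(T,K)=K\otimes_{R_r}\operatorname{Tor}_r^{R^{\otimes r}}(T,k).$$
Since $R$ is regular of dimension $d$, there is a projective $R$-resolution $P_\bullet\to k$ of length $d$. The last Tor is the $r$-th homology of the $r$-th tensor power of the complex of $A$-modules $(M\otimes N)\otimes_RP_\bullet$. The product in $\operatorname{Ind}\mathcal C$ is exact, so the Künneth formula applies. It shows that this homology contains $E^{\otimes r}$ as an $A^{\otimes r}$-submodule. By Lemma 2.1(c), $K\otimes_{R_r}E^{\otimes r}\neq0$. So $\operatorname{Tor}_r^{R_{2r}}(T,K)\ne0$.

*Second computation.* The coordinates $[x_1,\dots,x_r]$, $[y_1,\dots,y_r]$ and $t_1$ give $R_{2r}=R_r\otimes R_r\otimes R$. Reorder $T$ as $M^{\otimes r}\otimes N^{\otimes r}$, and put $\Lambda=K\otimes_kK$. Then
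$$T_\Lambda:=\Lambda\otimes_{R_r\otimes R_r}T=(K\otimes_{R_r}M^{\otimes r})\otimes(K\otimes_{R_r}N^{\otimes r}).$$

We claim that $T_\Lambda$ is flat over $\Lambda$. The socle filtration of an ind-object with a $K$-action is exhaustive and $K$-stable. Its layers are direct sums of objects $D\otimes_kZ$, with $Z\in\mathcal C$ simple and $D$ a $K$-vector space. So $T_\Lambda$ is a directed union of finite extensions of direct sums of objects $(D\otimes_kD')\otimes_k(Z\otimes Z')$. Each $D\otimes_kD'$ is a free $\Lambda$-module, which proves the claim.

Let $L_\bullet\to K$ be a free $\Lambda$-resolution. Then $L_\bullet\otimes_kP_\bullet$ is a flat $R_{2r}$-resolution of $K$. So the Tor objects are the homology of
$$(T_\Lambda\otimes_\Lambda L_\bullet)\otimes_RP_\bullet.$$
By flatness, this complex is quasi-isomorphic to $(T_\Lambda\otimes_\Lambda K)\otimes_RP_\bullet$, which has length $d<r$. Hence $\operatorname{Tor}_r^{R_{2r}}(T,K)=0$, a contradiction. ∎

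For non-reduced groups $R$ has infinite global dimension, and a different argument is needed.

**Proposition 4.3.** *If $G$ is a finite group scheme, then $\otimes_A$ is exact.*

*Proof.* Here $A\in\mathcal C$, so every module is a directed union of modules lying in $\mathcal C$. Let $M,N$ be two such modules, and put $T=M\otimes N$. It suffices to show that $E=U(T)$ is a projective $R$-module.

Give $M^*$ and $N^*$ the transposed $A$-actions, and put $T'=M^*\otimes N^*$. The braiding gives an $A^{\otimes4}$-linear reordering
$$W:=T'\otimes T\cong(M^*\otimes M)\otimes(N^*\otimes N). \tag{5}$$
Followed by the two evaluations, it identifies $T'$ with $T^*$, with $R$ acting by transposes.

Attach coordinates $x_1,y_1,x_2,y_2$ to $M^*,N^*,M,N$, and put $t_i=x_i^{-1}y_i$. The annihilator of $\mathfrak m$ in the finite-dimensional Hopf algebra $R$ is its line of integrals $k\omega$. Define elements of $R_4$ by
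$$\omega_x=\omega(x_1^{-1}x_2),\qquad\omega_y=\omega(y_1^{-1}y_2),\qquad\Omega=\omega(t_1^{-1}t_2).$$
Let $\mathfrak d\subset R\otimes R$ be the ideal of the locus $t_1=t_2$. Then $\Omega\in R\otimes R$ and $\mathfrak d\Omega=0$. We need three facts.

(i) *$\omega_xW\cap\omega_yW=\omega_x\omega_yW$.* In (5), $\omega_x$ acts on the first factor and $\omega_y$ on the second, and $\otimes$ is exact.

(ii) *$\omega_x\omega_y=\omega_x\Omega$.* The element $\omega_x$ is killed by the ideal of the locus $x_1=x_2$. On that locus, $t_1^{-1}t_2=y_1^{-1}y_2$.

(iii) *$\omega_x$ and $\omega_y$ generate the same ideal of $R_4/\mathfrak dR_4$.* This algebra has coordinates $s=x_1^{-1}x_2$ and $t=t_1=t_2$, in which $y_1^{-1}y_2=t^{-1}st$. The element $\omega_x$ generates the annihilator of the ideal of the locus $s=e$. The automorphism $(s,t)\mapsto(t^{-1}st,t)$ preserves that locus and takes $\omega_x$ to $\omega_y$.

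Regard $P=T'\boxtimes T$ as an $A\boxtimes A$-module through $x_1,x_2$. It has a commuting action of $R\otimes R$ through $t_1,t_2$, and $\mu(P)=W$. Let $P_0\subset P$ be the largest subobject killed by $\mathfrak d$. It is a submodule containing $\Omega P$. By (iii), (i) and (ii),
$$\omega_x\mu(P_0)=\omega_y\mu(P_0)\subset\omega_xW\cap\omega_yW=\omega_x\Omega W\subset\mu(\Omega P).$$
So the nonzero element $\omega_x\in R_2$ kills $\mu(P_0/\Omega P)$. Lemma 2.1(c) forces $P_0=\Omega P$.

Put $U'(Z)=U({}^*Z)^*$ for $Z\in\mathcal C$. The exact functor $U'\boxtimes U$ takes $P$ to $E^*\otimes E=\operatorname{End}_k(E)$, and it takes $P_0$ to $\operatorname{End}_R(E)$. Write $\Omega=\sum\Omega'\otimes\Omega''$. Since $P_0=\Omega P$, there is $\vartheta\in\operatorname{End}_k(E)$ with $\sum\Omega''\vartheta\,\Omega'=\mathrm{id}_E$. The map
$$E\to R\otimes_kE,\qquad z\mapsto\sum\Omega''\otimes\vartheta(\Omega'z)$$
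is $R$-linear, because $\mathfrak d\Omega=0$. It splits the action map $R\otimes_kE\to E$, so $E$ is projective. ∎

## 5. Finite length and the proof of Theorem A

We no longer assume that $\mathcal S$ is transparent. Let $\mathcal D$ be the category of finitely presented modules, that is, cokernels of maps $FY\to FX$ with $X,Y\in\mathcal C$. The next lemma is standard; compare [CS, §3].

**Lemma 5.1.** *If $\otimes_A$ is exact, then $\mathcal D$ is a rigid abelian subcategory of $\mathrm{Mod}_A$. It contains all finitely generated submodules of its objects, and each of its objects embeds in some $FX$.*

*Proof.* Let $M$ be the cokernel of a map $f$ between rigid modules. Exactness gives
$$\operatorname{Hom}_A(P\otimes_AM,Q)\cong\operatorname{Hom}_A(P,Q\otimes_A\ker f^*),$$
induced by evaluation. So $\ker f^*$ is a left dual of $M$, and a right dual is obtained in the same way. Conversely, if $M$ has a left or right dual, then $\operatorname{Hom}_A(M,-)$ commutes with filtered colimits, so $M\in\mathcal D$.

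Thus $\mathcal D$ is rigid. It is closed under cokernels, hence by duality under kernels, and hence under images. Dualizing a surjection from a free module onto ${}^*M$ embeds $M$ in a free module. ∎

For a subobject $N\subset M$ in $\mathcal D$, put $N^\perp=(M/N)^*\subset M^*$. This is the largest submodule pairing to zero with $N$. The map $N\mapsto N^\perp$ is an anti-isomorphism of subobject lattices.

The identifications $FZ\otimes_AFZ'=F(Z\otimes Z')$ and the evaluation of $FX$ commute with the maps $\rho_g$. So for submodules of free modules we have $(gN)^\perp=g(N^\perp)$ and $g(N'\otimes_AN)=gN'\otimes_AgN$.

**Proposition 5.2.** *If $G$ is smooth and $X\in\mathcal C$ is simple, then $FX$ is semisimple of finite length.*

*Proof.* Proposition 4.2 and Lemma 5.1 apply to $(\mathcal C,G)$ and also to $(\mathcal C\boxtimes\mathcal C,G\times G)$. Let $\mathcal D_2$ be the category of finitely presented $A\boxtimes A$-modules. Define
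$$\Theta:\mathcal D_2\to\mathrm{Mod}_A,\qquad\Theta(P)=\mu(P)\otimes_Rk.$$
Then $\Theta(M\boxtimes N)=M\otimes_AN$.

*Step 1: $\Theta$ is exact and faithful.* The functors $\operatorname{Tor}_i^R(\mu(-),k)$ vanish for $i>\dim G$. For $i>0$ they vanish on free modules. Every $P\in\mathcal D_2$ embeds in a free module with quotient in $\mathcal D_2$. Descending induction on $i$ shows that they vanish on $\mathcal D_2$ for all $i>0$. So $\Theta$ is exact.

If $P\ne0$, Lemma 2.1(c) and exactness give $A=\Theta(A\boxtimes A)\subset\Theta(P)\otimes\mu(Z)$. Hence $\Theta(P)\neq0$.

*Step 2: the submodule*
$$J=\sum_NN^\perp\boxtimes N\ \subset\ FX^*\boxtimes FX$$
*is proper and belongs to $\mathcal D_2$.* Here $N$ runs through all finitely generated submodules of $FX$.

The submodule $J_0=\sum_NN^\perp\otimes_AN$ of $F(X^*\otimes X)$ is $G(k)$-stable. By Lemma 2.3 it is finitely generated, so it equals a finite subsum. Let $J_1\in\mathcal D_2$ be the corresponding finite subsum of $J$. For every $N$,
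$$\Theta(J_1+N^\perp\boxtimes N)=J_0=\Theta(J_1).$$
By Step 1, $N^\perp\boxtimes N\subset J_1$. So $J=J_1$. The evaluation map kills $J_0$, so $J$ is proper.

*Step 3: there are $g_1,\dots,g_n\in G(k)$ such that $\bigcap_ig_iN=0$ for every proper submodule $N\subset FX$.*

By Step 2, $J^\perp$ is a nonzero submodule of the free module on the simple object $(X^*\boxtimes X)^*$. By Lemma 2.3 for $G\times G$, its translates sum to this whole module. Finitely many translates suffice, since the module is finitely generated. Dually, finitely many translates of $J$ have zero intersection. Since $J$ is stable under the diagonal subgroup, we can write them as $(e,g_i)J$.

For a finitely generated $N\subsetneq FX$ we now have
$$N^\perp\boxtimes\bigcap_ig_iN\ \subset\ \bigcap_i(e,g_i)J=0.$$
Since $N^\perp\ne0$, this gives $\bigcap_ig_iN=0$. The $g_i$ do not depend on $N$, and directed unions commute with finite intersections. So the same holds for every proper submodule.

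*Step 4.* Being finitely generated, $FX$ has a maximal submodule $N$. By Step 3, $FX$ embeds in the finite sum of simple modules $\bigoplus_iFX/g_iN$. ∎

**Proof of Theorem A.** Suppose that $\otimes_A$ is exact and all $FX$ have finite length. Then $\mathcal C\rtimes\mathcal S=\mathcal D$, and this is a tensor category by Lemmas 2.1 and 5.1. For smooth $G$, both conditions and the semisimplicity statement follow from Propositions 4.2 and 5.2.

*Groups of finite type.* There is a finite normal subgroup scheme $G_1$ such that $\bar G=G/G_1$ is smooth. In characteristic $p$, a sufficiently high Frobenius kernel works [SGA3, VII$_A$, 8.3]. Put $\bar A=\mathcal O(\bar G)\subset A$.

The algebra $A$ is finite over $\bar A$, so it is a quotient of $\bar A\otimes V$ for some $V\in\mathcal S$. By the smooth case, $FX$ has finite length over $\bar A$, and hence over $A$.

For exactness, we may assume by Lemma 4.1 that $\mathcal S$ is transparent. By the smooth case, $\bar{\mathcal C}=\mathcal C\rtimes\operatorname{Rep}\bar G$ is a tensor category, with $\operatorname{Ind}\bar{\mathcal C}=\mathrm{Mod}_{\bar A}$. All its objects are untwisted, so it is braided by Theorem B(1).

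The objects of $\bar{\mathcal C}$ lying in $\operatorname{Ind}\mathcal S$ are the $G$-equivariant coherent sheaves on $G/G_1$. They form a transparent subcategory closed under subquotients. Taking the fibre at the base point identifies this subcategory with $\operatorname{Rep}G_1$, and identifies $A$ with $\mathcal O(G_1)$. The $A$-modules in $\operatorname{Ind}\bar{\mathcal C}$ and in $\operatorname{Ind}\mathcal C$ are the same, with the same product $\otimes_A$. Proposition 4.3 for $(\bar{\mathcal C},G_1)$ now gives exactness.

*The bound (1) for groups of finite type.* If $V\in\mathcal S$, then $FV\cong A^{\oplus\dim V}$. We claim that if $Z\in\mathcal C$ is simple and $Z\notin\mathcal S$, then $A$ is not a composition factor of $FZ$.

Let $L$ be a simple quotient of $FZ$. By adjunction $Z\subset L$, so $FZ\subset A\otimes L$. The ideals $I\subset R$ of finite codimension have zero intersection. By (3), so do the submodules $I(A\otimes L)$. Since $FZ$ has finite length, it embeds in $(A\otimes L)\otimes_RR/I$ for one such $I$. This module has a finite filtration whose quotients are fibres at $k$-points of $\operatorname{Spec}R$. Each such fibre is a twist $\gamma_g(L)$. If one of them were $A$, then $L\cong A$, and $Z\subset A$ would lie in $\mathcal S$. This proves the claim.

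So the right side of (1) equals $[(FX)^*\otimes_AFX:A]$. Each composition factor $L$ of $FX$ contributes at least $1$ to this number, through the surjection $L^*\otimes_AL\to A$. This proves (1).

*Arbitrary groups.* Write $A=\bigcup_jA_j$, where $A_j=\mathcal O(G_j)$ and $G_j$ runs through the quotients of $G$ of finite type. Then $M\otimes_AN=\varinjlim M\otimes_{A_j}N$ is exact in each variable. A finite strict chain of submodules of $FX$ stays strict after intersecting with $A_j\otimes X$ for large $j$. So (1) for the $G_j$ implies (1) for $G$.

Finally, let $G$ be reduced and $X$ semisimple. Then all $G_j$ are smooth. A submodule of $FX$ is finitely generated, so it is generated by an $A_j$-submodule of some $A_j\otimes X$. That submodule is a direct summand by Proposition 5.2. Extending scalars shows that the original submodule is a direct summand of $FX$. ∎

## 6. The spectrum

For $M\in\mathcal C\rtimes\mathcal S$, put $H_M=(\mathcal O(G)/\ker\kappa_M)^*$. This is a finite-dimensional subcoalgebra of $\mathcal O(G)^\circ$, and $H_{\mathcal C}$ is the directed union of the $H_{FX}$.

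**Proof of Theorem C.**

(1) In a tensor category, the map $\operatorname{End}(M)\otimes_k\operatorname{End}(N)\to\operatorname{End}(M\otimes N)$ is injective, because the product functor on the Deligne square is faithful. Theorem A and Proposition 3.1(a) therefore give
$$H_{M\otimes_AN}=H_MH_N,\qquad H_{M^*}=S(H_M),\qquad H_A=k\varepsilon. \tag{6}$$
So $H_{\mathcal C}$ is a Hopf subalgebra.

For every commutative $B$ and every $u\in G(B)$, the map $\rho_u$ identifies $\gamma_u(FX\otimes_kB)$ with $FX\otimes_kB$. By Proposition 3.1(b), conjugation by $u$ preserves $I_X\otimes B$. Hence $H_{\mathcal C}$ is admissible. Finally, evaluation at $g\in G(k)$ lies in $H_{FX}$ exactly when $(FX)_g\ne0$.

(2) Consider the finite-dimensional Yetter–Drinfeld modules over $\mathcal O(G)$. These are $G$-modules with an $\mathcal O(G)$-action that is equivariant for conjugation. They form a braided tensor category, with
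$$c_{X,Y}(z\otimes y_j)=\sum_iy_i\otimes v_{ij}z,$$
where $v_{ij}$ are the matrix coefficients of $Y$ in the basis $(y_i)$.

Given an admissible $H$, let $\mathcal C$ consist of those $X$ with $(\mathcal O(G)/\operatorname{Ann}X)^*\subset H$. Since $H$ is a Hopf subalgebra, $\mathcal C$ is a tensor subcategory. It contains $\operatorname{Rep}G$, closed under subquotients, as the objects on which $\mathcal O(G)$ acts by $\varepsilon$.

View $FX$ as the space of $X$-valued regular functions $\psi$ on $G$. Proposition 3.1(c) gives
$$(\kappa_{FX}(f)\psi)(x)=f^x\cdot\psi(x),\qquad f^x(g)=f(x^{-1}gx).$$
After the substitution $\psi(x)\mapsto x^{-1}\psi(x)$, the operator $\kappa_{FX}(f)$ becomes $1\otimes f$ on the vector space $A\otimes X$. Hence $I_X=\operatorname{Ann}X$, and $H_{\mathcal C}\subset H$. Taking $X=\mathcal O(G)/I$, for the ideals $I$ in the definition of admissibility, gives equality.

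(3) The annihilator $I=\bigcap_XI_X$ of $H_{\mathcal C}$ is a conjugation-stable Hopf ideal, by (1). It defines a closed normal subgroup scheme $N'$.

An object $V\in\mathcal S$ has trivial double braiding with $X$ if and only if it has trivial double braiding with $A\otimes X$. By Proposition 3.1(c), this holds if and only if all $v_{ij}-\varepsilon(v_{ij})$ lie in $I_X$. So $V$ is transparent exactly when $N'$ acts trivially on it, and $N'=N_{\mathcal C}$.

If $N_{\mathcal C}$ is finite, then $I$ has finite codimension. It then equals some $I_X$, and $H_{\mathcal C}=\mathcal O(N_{\mathcal C})^*$.

(4) Choose a projective $P\in\mathcal C$ surjecting onto $\mathbf 1$. Then $FP$ is a projective module surjecting onto $A$. The identity component of $H_{\mathcal C}$ is the sum of the $H_M$ with $M=M_e$. We show that each such $H_M$ lies in $H_{FP}$.

Suppose $\kappa_M(f)\ne0$, and let $L$ be a simple submodule of its image. By Schur's lemma $\kappa_L=\varepsilon$, so also $\kappa_{L^*}=\varepsilon$. Thus $\kappa(f)$ acts on $M\otimes_AL^*$ as $\kappa_M(f)\otimes1$, and its image contains $L\otimes_AL^*\supset A$. By projectivity there is $\phi:FP\to M\otimes_AL^*$ with $\kappa(f)\phi\ne0$. By naturality $\kappa(f)\phi=\phi\,\kappa_{FP}(f)$, so $f\notin I_P$. Hence $I_P\subset\ker\kappa_M$. ∎

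In characteristic $0$, the Cartier–Gabriel–Kostant theorem [EGNO, §5.10] gives
$$H_{\mathcal C}=\mathcal U(\mathfrak n)\rtimes k\Gamma,$$
where $\mathfrak n$ is the Lie algebra of primitive elements and $\Gamma$ is the group of group-like elements.

**Proof of Theorem B(3).** It suffices to show that every algebra $\mathcal O(G)/I_X$ is reduced. If $\mathcal C$ is semisimple and $G$ is reduced, this algebra embeds in the centre of $\operatorname{End}_A(FX)$, which is semisimple by Theorem A. If $\mathcal C$ has enough projectives and $\operatorname{char}k=0$, then $\mathcal U(\mathfrak n)$ is finite-dimensional by Theorem C(4). So $\mathfrak n=0$ and $H_{\mathcal C}=k\Gamma$, which again gives the claim. ∎

**The classification in characteristic $0$.** Let $\operatorname{char}k=0$ and let $G$ be of finite type. Then *the possible spectra are exactly the pairs $(\mathfrak n,\Gamma)$, where $\mathfrak n\subset\operatorname{Lie}G$ is an $\operatorname{Ad}G$-stable subspace and $\Gamma\subset G(k)$ is a normal subgroup centralizing $G^0$.*

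Indeed, admissibility makes $\mathfrak n$ and $\Gamma$ stable under conjugation. It also makes the conjugacy class of each $g\in\Gamma$ finite, so the connected group $G^0$ centralizes $g$. Conversely, for such a pair, $\mathcal U(\mathfrak n)\rtimes k\Gamma$ is the sum of the finite-dimensional stable subcoalgebras $\mathcal U_{\le n}(\mathfrak n)\cdot kC$, where $C\subset\Gamma$ is a conjugacy class of $G(k)$. It is therefore admissible.

**Proof of Corollary D.** (1) Replace $\mathcal S$ by the tensor subcategory generated by $V$. Then $G$ has a faithful semisimple representation, so it is linearly reductive, and $\mathbf 1$ is a direct summand of $A$. The module $F(V\otimes X)\cong(FX)^{\oplus\dim V}$ is semisimple by Theorem A. So for each $Y\subset V\otimes X$ there is a retraction $F(V\otimes X)\to FY$. The composite
$$V\otimes X\to A\otimes V\otimes X\to A\otimes Y\to Y$$
is a retraction in $\mathcal C$.

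(2) As shown above, $H_{\mathcal C}=k\Gamma$ and $\Gamma$ centralizes $G^0$. By Theorem C(3), $N_{\mathcal C}$ is the Zariski closure of $\Gamma$. ∎

**Example 6.1.** Let $k=\mathbb C$ and $G=PGL_2$. Take the category $\mathcal C$ constructed in the proof of Theorem C(2) for $H=\mathcal U(\mathfrak{sl}_2)$. Then $N_{\mathcal C}=G$, so $\mathcal S\cap Z_2(\mathcal C)$ is trivial. For a finite group this would force every degree to occur [M2]. Here only the component $g=e$ is nonzero.

Nevertheless $\mathcal C\rtimes\mathcal S$ admits no braiding. Let $\xi,\eta$ be the standard nilpotent generators of $\mathfrak{sl}_2$, and let $X=\mathcal O(G)/(\ker\varepsilon)^2$. By the proof of Theorem C(2), $\kappa$ makes $FX$ a free module over $\mathcal O(G)/(\ker\varepsilon)^2$. So $FX$ has quotients $M,N$ with $H_M=\langle1,\xi\rangle$ and $H_N=\langle1,\eta\rangle$. By (6) and the Poincaré–Birkhoff–Witt theorem,
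$$H_{M\otimes_AN}=\langle1,\xi,\eta,\xi\eta\rangle\neq\langle1,\xi,\eta,\eta\xi\rangle=H_{N\otimes_AM}.$$
Thus $M\otimes_AN\not\cong N\otimes_AM$. The literal statement of Müger's theorem therefore fails in this generality, and the infinitesimal degrees of Theorem B are necessary.
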